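\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\BMO}{BMO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The spaces to which compactness extrapolates]{A characterization of the function spaces to which compactness extrapolates}
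\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quasi-Banach function spaces $X_1,\dots,X_m,Y$ for which weighted boundedness of an operator, together with its compactness on one tuple of weighted Lebesgue spaces, forces compactness from $X_1\times\dots\times X_m$ to $Y$. The condition is the uniform boundedness of a family of sparse operators. We assume no convexity, no concavity and no relation between the domain and the target, and we treat multisublinear operators in the limited range, off-diagonal setting. This extends theorems of Lorist and Nieraeth and of Cao. The main new tool is a pointwise sparse bound that holds for every multisublinear operator with weighted estimates. As applications, we solve the quasi-Banach problem posed by Lorist and Nieraeth and extrapolate compactness to Morrey spaces in the range of Adams' inequality.
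\end{abstract}

\maketitle

\section{Introduction}
Rubio de Francia's extrapolation theorem turns weighted estimates at one exponent into weighted estimates at all exponents. For a weight $w$ and a cube $Q\subseteq\R^d$, put $\|f\|_{L^p_w}:=\|fw\|_{p}$ and $\ip{f}_{p,Q}:=|Q|^{-1/p}\|f\ind_Q\|_p$. Write $w\in A_{p,q}$ if
\[
\sup_Q\,\ip{w}_{q,Q}\ip{w^{-1}}_{p',Q}<\infty,
\]
and let $A_p:=A_{p,p}$. Hyt\"onen and Lappas \cite{HL23} found that compactness extrapolates as well. If a linear operator $T$ is
\begin{itemize}
\item bounded on $L^p_w$ for some $p\in(1,\infty)$ and all $w\in A_p$;
\item compact on $L^p_w$ for some $p\in(1,\infty)$ and some $w\in A_p$,
\end{itemize}
then it is compact on all of these spaces. A multilinear version is due to Cao, Olivo and Yabuta \cite{COY22}.

Lorist and Nieraeth \cite[Theorem A]{LN24} proved that such a $T$ is compact on a Banach function space $X$ whenever the Hardy--Littlewood maximal operator $M$ is bounded on $X$ and on its associate space $X'$, and $X$ is $r$-convex and $s$-concave for some $1<r<s<\infty$. They also proved a limited range, off-diagonal version and asked whether it extends to quasi-Banach function spaces \cite[Theorem C and Remark 5.2]{LN24}. Lerner \cite{Le26} showed that the bound on $X'$ follows from their other assumptions, and Kakaroumpas and Lappas \cite{KL26} treated multilinear operators on weighted variable Lebesgue spaces. The strongest result for general spaces that we know of is due to Cao \cite[Theorem 1.3]{Ca26}, who removed the convexity and concavity assumptions. His theorem gives a sufficient condition for $m$-linear operators in the limited range, on-diagonal setting, where $X_1,\dots,X_m$ are Banach function spaces and the target is their product.

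In these theorems the target space is determined by the domain. We allow the spaces to be unrelated, and we ask for a condition that is both necessary and sufficient. In the simplest setting the answer is as follows.

\begin{TheoremLetter}\label{thm:A}
Let $0\le\alpha<1$ and let $X$ and $Y$ be Banach function spaces over $\R^d$. Consider exponents $1<p\le q<\infty$ with $\frac1p-\frac1q=\alpha$. The following are equivalent:
\begin{enumerate}[(i)]
\item Every linear operator that is bounded from $L^p_w$ to $L^q_w$ for some such $p,q$ and all $w\in A_{p,q}$, and compact for some such $p,q$ and some $w\in A_{p,q}$, is compact from $X$ to $Y$;
\item There is a $\kappa>1$ such that
\[
\Big\|\sup_Q|Q|^\alpha\ip{f}_{\kappa,Q}\ip{g}_{\kappa,Q}\ind_Q\Big\|_{1}\lesssim\|f\|_X\|g\|_{Y'}.
\]
\end{enumerate}
If $M$ is bounded on $X$ and on $Y'$, then both are equivalent to the boundedness from $X$ to $Y$ of the fractional maximal operator $M^\alpha f:=\sup_Q|Q|^\alpha\ip{f}_{1,Q}\ind_Q$.
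\end{TheoremLetter}

The last assertion with $\alpha=0$ and $X=Y$ contains \cite[Theorem A]{LN24}.

\medskip

To state the general result, we fix for the rest of the paper an integer $m\geq1$ and parameters $\vec r\in(0,\infty)^m$, $s\in(0,\infty]$ and $\alpha\in\R$ with
\begin{equation}\label{eq:standing}
0\le\alpha+\frac1s<\sum_{j=1}^m\frac1{r_j}.
\end{equation}
Let $\mc P$ be the set of $(\vec p,q)\in(0,\infty]^{m+1}$ with $p_j\ge r_j$, $q\le s$ and $\sum_j\frac1{p_j}-\frac1q=\alpha$. Let $\mc P^\circ$ be the nonempty subset on which $r_j<p_j<\infty$ and $q<s$. For weights $w_1,\dots,w_m$ we set $w:=\prod_jw_j$, $L^{\vec p}_{\vec w}:=L^{p_1}_{w_1}\times\dots\times L^{p_m}_{w_m}$ and
\[
[\vec w]_{\vec p}:=\sup_Q\,\ip{w}_{t_{m+1},Q}\prod_{j=1}^m\ip{w_j^{-1}}_{t_j,Q},
\qquad \frac1{t_j}:=\frac1{r_j}-\frac1{p_j},\quad\frac1{t_{m+1}}:=\frac1q-\frac1s.
\]
For $m=1$ these are the weights of \cite[Theorem C]{LN24}, with $s=s_2$ and $\alpha+\frac1s=\frac1{s_1}$. For $\alpha=0$ they are the weights of \cite{Ca26}.

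We call $T\colon(L^\infty_c)^m\to L^0$ \emph{$m$-sublinear} if, in each variable separately,
\[
T(\lambda f)=\lambda Tf\quad(\lambda\geq0),\qquad |Tf-Tg|\le|T(f-g)|.
\]
This covers $m$-linear operators and the maximal operators built from them. We say that $T$ is bounded, or compact, from $\vec X:=X_1\times\dots\times X_m$ to $Y$ if the image of
\[
\mc B_{\vec X}:=\{\vec f\in(L^\infty_c)^m:\|f_j\|_{X_j}\le1\text{ for all }j\}
\]
is bounded, or relatively compact, in $Y$. Put
\[
N_{\vec p,K}(T):=\sup\big\{\|T\|_{L^{\vec p}_{\vec w}\to L^q_w}:[\vec w]_{\vec p}\le K\big\}.
\]
The two hypotheses on $T$ now read:
\begin{enumerate}
\item[(B)] There is a $(\vec p,q)\in\mc P$ such that $N_{\vec p,K}(T)<\infty$ for all $K\geq1$;
\item[(C)] $T\colon L^{\vec p}_{\vec w}\to L^q_w$ is compact for some $(\vec p,q)\in\mc P$ with $q<\infty$ and some $\vec w$ with $[\vec w]_{\vec p}<\infty$.
\end{enumerate}
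Condition (B) is the usual meaning of ``bounded for all weights'' in extrapolation theory, and it is the meaning intended in Theorem~\ref{thm:A}. In the setting of \cite[Theorem A]{LN24} the uniformity in the weight is automatic, see Remark~\ref{rem:uniform}.

A collection $\mc S$ of dyadic subcubes of some cube is called \emph{sparse} if, for each $Q\in\mc S$, the members of $\mc S$ strictly contained in $Q$ cover at most half of $Q$. A \emph{bump} is a tuple $(\vec\mu,\nu)$ with $r_j<\mu_j<\infty$ and $0<\nu<s$. A \emph{sparse operator of type $(\vec\mu,\nu)$} is an operator
\[
A\vec f=\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\ip{f_j}_{\mu_j,3Q}\Big)\psi_Q,
\]
where $\mc S$ is sparse, each $\psi_Q\geq0$ vanishes outside $Q$, and
\begin{equation}\label{eq:atoms}
\big\|\big(|Q|^{-\alpha}\ip{\psi_Q}_{\nu,Q}\big)_{Q\in\mc S}\big\|_{\ell^\beta}\le1,\qquad\tfrac1\beta:=\max\{-\alpha,0\}.
\end{equation}
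For $\alpha\ge0$ the basic example is $\psi_Q=|Q|^\alpha\ind_Q$. Our main result is the following.

\begin{TheoremLetter}\label{thm:B}
Let $X_1,\dots,X_m,Y$ be any quasi-Banach function spaces over $\R^d$. If $r_1,\dots,r_m\geq1$, then the following are equivalent:
\begin{enumerate}[(i)]
\item Every $m$-sublinear operator satisfying \textup{(B)} and \textup{(C)} is compact from $\vec X$ to $Y$;
\item Every $m$-sublinear operator satisfying \textup{(B)} is bounded from $\vec X$ to $Y$;
\item For some bump $(\vec\mu,\nu)$, the sparse operators of type $(\vec\mu,\nu)$ are uniformly bounded from $\vec X$ to $Y$.
\end{enumerate}
The same holds with $m$-linear operators in \textup{(i)} and \textup{(ii)}. Moreover, \textup{(iii)} implies \textup{(i)} and \textup{(ii)} for all $\vec r\in(0,\infty)^m$.
\end{TheoremLetter}

Theorem~\ref{thm:B} is the combination of Theorems~\ref{thm:suff} and~\ref{thm:nec} below. Although $L^\infty_c$ need not be dense in $X_j$, nothing is lost by starting from it: $T$ extends canonically to all of $\vec X$, and the conclusions hold for the extension.

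In particular, compactness extrapolates exactly where boundedness does. For instance, Cao's extrapolation of boundedness \cite[Theorem 1.1]{Ca26} gives (ii) for his spaces, so his compactness theorem follows and extends to $m$-sublinear operators. Beyond \cite{Ca26}, Theorem~\ref{thm:B} covers $\alpha\neq0$, arbitrary targets and arbitrary quasi-Banach function spaces, and its condition is necessary. A prototype for the bump in (iii) is Neugebauer's two-weight condition \cite{Ne83}.

\medskip

The proof of sufficiency has three ingredients:
\begin{enumerate}[(1)]
\item A pointwise sparse bound, which gives $\|T\|_{\vec X\to Y}\lesssim N_{\vec p,K}(T)$ for a single $K$;
\item An interpolation argument, which gives $N_{\vec p,K}(\ind_{E_k}T)\to0$ when the sets $E_k$ decrease to a null set;
\item Compactness of $T$ with respect to local convergence in measure.
\end{enumerate}
The first ingredient is of independent interest.

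\begin{TheoremLetter}\label{thm:C}
Let $T$ be an $m$-sublinear operator satisfying \textup{(B)} and let $(\vec\mu,\nu)$ be any bump. There is a constant $C$ such that for all bounded $f_1,\dots,f_m$ supported in a cube $Q_0$ there is a sparse operator $A$ of type $(\vec\mu,\nu)$ with $|T\vec f|\le C\,A\vec f$ a.e.\ on $Q_0$.
\end{TheoremLetter}

We prove a quantitative form of this as Theorem~\ref{thm:sparse}. For $m=1$ and $\alpha=0$ it is known that weighted estimates imply sparse \emph{form} bounds away from the endpoints. See Laukkarinen and Lorist \cite{LL26} and, for the limited range, the work cited there. Our first step, Proposition~\ref{prop:weights}, is close in spirit to that fact and to \cite[Theorem 1.1]{Ca26}, whose proof also uses stopping times. For $\alpha>0$ this step sums the contributions of the cubes with too small an exponent. We obtain the correct exponent from sublinearity, by a random decoupling inside the recursion of Lerner \cite{Le16}.

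\begin{remark}
Two borderline cases are not covered. The statements of \cite[Theorem C]{LN24} and \cite[Theorem 1.3]{Ca26} allow $q=\infty$ in the compactness hypothesis, whereas (C) requires $q<\infty$. All comparisons with these theorems are subject to this restriction. Also, we make no claim about the necessity of (iii) when some $r_j<1$.
\end{remark}

Section~\ref{sec:prelim} contains the facts we need about function spaces and weights. We prove the sparse bound in Section~\ref{sec:sparse}, and the two halves of Theorem~\ref{thm:B} in Sections~\ref{sec:compact} and~\ref{sec:nec}. In Section~\ref{sec:appl} we deduce Theorem~\ref{thm:A}, answer the question from \cite{LN24} and treat Morrey spaces.

\section{Quasi-Banach function spaces and weights}\label{sec:prelim}
We equip $L^0=L^0(\R^d)$ with the complete metrizable topology of local convergence in measure. A \emph{quasi-Banach function space} is a quasi-normed space $X\subseteq L^0$ with the following properties:
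\begin{itemize}
\item \emph{Ideal property:} $|g|\le|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$;
\item \emph{Fatou property:} $0\le f_k\uparrow f$ and $\sup_k\|f_k\|_X<\infty$ imply $f\in X$ and $\|f\|_X=\sup_k\|f_k\|_X$;
\item \emph{Saturation property:} $X$ contains a function that is positive a.e.
\end{itemize}
We put $\|f\|_X=\infty$ if $f\notin X$. Such a space is complete, embeds continuously in $L^0$, and satisfies $\|\liminf|f_k|\|_X\le\liminf\|f_k\|_X$. If the quasi-norm is a norm, then $X$ is a \emph{Banach function space}. In that case $X'$ is defined by $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\|fg\|_1$, and $X''=X$. We refer to \cite{LN24b} for these facts.

Cubes are half-open and parallel to the axes, and $\ell(Q)$ is the side length of $Q$. We write
\[
M_{\gamma_1,\dots,\gamma_k}(f_1,\dots,f_k):=\sup_Q\prod_{j=1}^k\ip{f_j}_{\gamma_j,Q}\ind_Q.
\]
The weak type bound for $M$ gives Kolmogorov's inequality
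\begin{equation}\label{eq:kolm}
\|M_\gamma g\|_{L^\tau(E)}\lesssim|E|^{\frac1\tau-\frac1\gamma}\|g\|_\gamma,\qquad0<\tau<\gamma<\infty.
\end{equation}
An $m$-sublinear operator satisfies $|T(f\pm g)|\le|Tf|+|Tg|$ in each variable, and
\begin{equation}\label{eq:telescope}
|T\vec f-T\vec g|\le\sum_{i=1}^m|T(g_1,\dots,g_{i-1},f_i-g_i,f_{i+1},\dots,f_m)|.
\end{equation}
Constants may always depend on $d$, $m$ and the exponents involved.

\subsection{Weights}
We set $n:=m+1$. Given $\vec w$, let $v_j:=w_j^{-1}$ for $j\le m$ and $v_n:=w$. Then $\prod_{j\le n}v_j=1$ and $[\vec w]_{\vec p}=\sup_Q\prod_{j\le n}\ip{v_j}_{t_j,Q}$. The next lemma is standard.

\begin{lemma}\label{lem:weights}
Let $(\vec p,q)\in\mc P$ and $K\geq1$. There are $C,\eta>0$ and $\kappa>1$ such that the following hold whenever $[\vec w]_{\vec p}\le K$:
\begin{enumerate}[(a)]
\item $\|\log w_j\|_{\BMO}\le C$ for all $j$;
\item If $(\vec p,q)\in\mc P^\circ$, then $\prod_{j\le n}\ip{v_j}_{\kappa t_j,Q}\le C$ for all cubes $Q$;
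\item If $(\vec p,q)\in\mc P^\circ$, then $[(w_je^{b_j})_{j}]_{\vec p}\le C$ for all real $b_j$ with $\|b_j\|_{\BMO}\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\log v_j$ have locally integrable positive parts and sum to zero, so they are locally integrable. Let $G_j:=\exp(\frac1{|Q|}\int_Q\log v_j)$. Then $\prod_jG_j=1$, and $G_j\le\ip{v_j}_{t_j,Q}$ by Jensen's inequality. Hence $\ip{v_j}_{t_j,Q}\le KG_j$ for every $j$. This bounds the mean of $(\log v_j-\log G_j)_+$ over $Q$, which proves (a). If $t_j<\infty$, it also says that $v_j^{t_j}$ is a classical $A_\infty$ weight with constant at most $K^{t_j}$, and (b) follows from the reverse H\"older inequality \cite[Section 7.3]{Gr14}.

For (c), put $b_n:=-\sum_{j\le m}b_j$ and let $b_{j,Q}$ be the mean of $b_j$ over $Q$. Since $\sum_{j\le n}b_{j,Q}=0$, H\"older's inequality gives
\[
\prod_{j\le n}\ip{v_je^{-b_j}}_{t_j,Q}\le\prod_{j\le n}\ip{v_j}_{\kappa t_j,Q}\ip{e^{b_{j,Q}-b_j}}_{\kappa't_j,Q}.
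\]
For small $\eta$ this is bounded, by (b) and the John--Nirenberg inequality.
\end{proof}

\subsection{Sparse operators}
If $\hat\mu_j\le\mu_j$ and $\hat\nu\ge\nu$, then each sparse operator of type $(\hat\mu_1,\dots,\hat\mu_m,\hat\nu)$ is pointwise dominated by one of type $(\vec\mu,\nu)$. Uniform bounds therefore persist when the bump moves closer to $(\vec r,s)$.

\begin{lemma}\label{lem:model}
Let $(\vec p,q)\in\mc P^\circ$ and $K\geq1$. There are a bump $(\vec\mu,\nu)$ and a constant $C$ such that $N_{\vec p,K}(A)\le C$ for all sparse operators $A$ of type $(\vec\mu,\nu)$.
\end{lemma}

\begin{proof}
Fix $0<\rho<\min\{1,q\}$ and put $\frac1{p_n}:=\frac1\rho-\frac1q$ and $\frac1\tau:=\frac1\rho+\alpha=\sum_{j\le n}\frac1{p_j}$. With $\kappa$ from Lemma~\ref{lem:weights}, choose the bump so close to $(\vec r,s)$ that
\[
\frac1{e_j}:=\frac1{\mu_j}-\frac1{\kappa t_j}>\frac1{p_j}\quad(j\le m),\qquad\frac1{e_n}:=\frac1\rho-\frac1\nu-\frac1{\kappa t_n}>\frac1{p_n}.
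\]
Let $[\vec w]_{\vec p}\le K$, $\|f_jw_j\|_{p_j}\le1$ and $\|g\|_{p_n}\le1$. Then $H:=M_{e_n}g\prod_{j\le m}M_{e_j}(f_jw_j)$ satisfies $\|H\|_\tau\lesssim1$. By sparseness, the numbers $x_Q:=|Q|^{1/\tau}\inf_QH$ satisfy $\|x\|_{\ell^\tau(\mc S)}\lesssim1$. Put $c_Q:=|Q|^{-\alpha}\ip{\psi_Q}_{\nu,Q}$. H\"older's inequality and Lemma~\ref{lem:weights}(b) on $3Q$ give
\[
\|(A\vec f)wg\|_\rho^\rho\le\sum_{Q\in\mc S}|Q|\,\ip{\psi_Qwg}_{\rho,Q}^\rho\prod_{j=1}^m\ip{f_j}_{\mu_j,3Q}^\rho\lesssim\sum_{Q\in\mc S}(c_Qx_Q)^\rho.
\]
Since $\frac1\rho\le\frac1\beta+\frac1\tau$, the last sum is at most $\|c\|_{\ell^\beta}^\rho\|x\|_{\ell^\tau}^\rho\lesssim1$. Now take the supremum over $g$.
\end{proof}

\begin{remark}\label{rem:uniform}
Let $m=r_1=1$, $s=\infty$, $\alpha=0$ and $1<p<\infty$. If $T$ is bounded on $L^p_w$ for each $w\in A_p$ separately, then (B) holds. Indeed, suppose that $N_{p,K}(T)=\infty$, and consider the weights with $[w]_p\le K$ and $\int_{[0,1)^d}\log w=0$. For some $\kappa>1$, the operator $M_\kappa$ is uniformly bounded on the corresponding spaces $L^p_w$ and $L^{p'}_{1/w}$, and each fixed function in $L^\infty_c$ has uniformly bounded norm in them. So we can inductively choose such weights $w_i$ and $f_i,g_i\in L^\infty_c$ with $\|g_iTf_i\|_1\ge i$, and with $\|f_iw_i\|_p$ and $\|g_i/w_i\|_{p'}$ so small that $\int M_\kappa f_i\,M_\kappa g_l\le2^{-\max\{i,l\}}$ for all $i,l$.

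Then $U:=M_\kappa(\sum_i|f_i|)$ and $V:=M_\kappa(\sum_i|g_i|)$ satisfy $UV\in L^1$. By \cite{CR80} we have $MU\lesssim U$ and $MV\lesssim V$, so $w:=U^{-1/p'}V^{1/p}\in A_p$. Since $\|f_iw\|_p\|g_i/w\|_{p'}\le\|UV\|_1$ for all $i$, the operator $T$ is unbounded on $L^p_w$, a contradiction.
\end{remark}

\section{Sparse domination from weighted estimates}\label{sec:sparse}
In this section we prove Theorem~\ref{thm:C} in the following form.

\begin{theorem}\label{thm:sparse}
Let $(\vec p,q)\in\mc P$ and let $(\vec\mu,\nu)$ be a bump. There are $C,K\geq1$ with the following property. If $T$ is $m$-sublinear with $N_{\vec p,K}(T)<\infty$ and $f_1,\dots,f_m$ are bounded and supported in a cube $Q_0$, then there is a sparse operator $A$ of type $(\vec\mu,\nu)$ such that
\[
|T\vec f|\le C\,N_{\vec p,K}(T)\,A\vec f\qquad\text{a.e.\ on }Q_0.
\]
\end{theorem}

We first record the consequence that will be used later.

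\begin{corollary}\label{cor:bounded}
Let $\vec X$ and $Y$ satisfy Theorem~\textup{\ref{thm:B}(iii)} and let $(\vec p,q)\in\mc P$. There are $C,K\ge1$ such that $\|T\|_{\vec X\to Y}\le CN_{\vec p,K}(T)$ for all $m$-sublinear $T$. Moreover, if an $m$-sublinear operator satisfies \textup{(B)}, then it does so at every point of $\mc P^\circ$.
\end{corollary}

\begin{proof}
Let $Q_0$ increase to $\R^d$ in Theorem~\ref{thm:sparse} and use the Fatou property. The second assertion follows in the same way from Lemma~\ref{lem:model}.
\end{proof}

The proof of Theorem~\ref{thm:sparse} starts with the construction of weights adapted to given functions. We build dyadic weights and then take their geometric mean over translated grids. This averaging device is due to Garnett and Jones \cite{GJ82} for $\BMO$ and to Pipher, Ward and Xiao \cite{PWX11} for weights.

\begin{proposition}\label{prop:weights}
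For $j\le n$ let $0<r_j<\infty$, $r_j\le p_j\le\infty$ and $\frac1{t_j}=\frac1{r_j}-\frac1{p_j}$. Let $\frac1\tau:=\sum_{j\le n}\frac1{p_j}>0$ and $\kappa>1$. There is a $K\geq 1$ such that for all nonzero bounded $f_1,\dots,f_n$ supported in a cube $Q_0$ there are weights $v_1,\dots,v_n$ with $\prod_jv_j=1$ and
\[
\sup_R\prod_{j=1}^n\ip{v_j}_{t_j,R}\le K,\qquad\prod_{j=1}^n\|f_j/v_j\|_{p_j}\le K\|M_{\kappa r_1,\dots,\kappa r_n}(f_1,\dots,f_n)\|_{L^\tau(3Q_0)}.
\]
\end{proposition}

\begin{proof}
By scaling we may assume $\ell(Q_0)=1$. Denote the last norm by $I$ and put $a_j(Q):=\ip{f_j}_{\kappa r_j,Q}$. Since $\kappa>1$, we can fix $\lambda>1$ such that $L:=(2^d\lambda)^{1/\kappa}$ satisfies $nL/\lambda\le\frac12$.

\emph{Step 1: dyadic weights.} For $y\in[0,1)^d$ and $k\geq0$, let $\mc D^y_k$ be the standard dyadic cubes of side length $2^{-k}$, translated by $y$. The stopping cubes of generation $0$ are the cubes in $\mc D^y_0$. The children of a stopping cube $Q$ are the maximal dyadic $P\subseteq Q$ with $a_j(P)^{\kappa r_j}>\lambda a_j(Q)^{\kappa r_j}$ for some $j$. Let $E_Q$ be the part of $Q$ outside its children. The children have total measure at most $\frac n\lambda|Q|$. For all $j$ and all children $P$ we have
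\begin{equation}\label{eq:stop}
a_j(P)\le L^{1/r_j}a_j(Q),\qquad|f_j|\le L^{1/r_j}a_j(Q)\text{ a.e.\ on }E_Q.
\end{equation}

We attach positive numbers $h(Q)$ and $v_j(Q)$ to the stopping cubes such that
\begin{equation}\label{eq:invariant}
\prod_jv_j(Q)=1,\qquad a_j(Q)\le v_j(Q)h(Q)^{1/p_j},\qquad v_j(P)\le L^{1/t_j}v_j(Q)
\end{equation}
whenever $P$ is a child of $Q$. In generation $0$ we have $a_j(Q)\le a_j(Q_0)$, and we take $h(Q):=h_0:=\prod_ja_j(Q_0)^\tau$ and $v_j(Q):=c_j:=a_j(Q_0)h_0^{-1/p_j}$. For a child $P$ of $Q$, put
\[
h(P):=\max\Big\{Lh(Q),\prod_ja_j(P)^\tau\Big\},\quad u_j^-:=a_j(P)h(P)^{-1/p_j},\quad u_j^+:=L^{1/t_j}v_j(Q).
\]
Then $u_j^-\le u_j^+$ by \eqref{eq:stop} and \eqref{eq:invariant}, and $\prod_ju_j^-\le1\le\prod_ju_j^+$. Let $v_j(P):=(1-\theta)u_j^-+\theta u_j^+$, with the least $\theta\in[0,1]$ for which the product of these numbers is $1$. This preserves \eqref{eq:invariant}, and all choices are Borel measurable in $y$. Note that \eqref{eq:invariant} implies
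\begin{equation}\label{eq:jump}
|\log v_j(P)-\log v_j(Q)|\le B:=\log L\sum_i\frac1{t_i}.
\end{equation}
Define $v_j^y:=\sum_Qv_j(Q)\ind_{E_Q}$.

Let $H_k$ be the sum of $h(Q)|Q|$ over the stopping cubes of generation $k$ that lie in a cube of $\mc D_0^y$ meeting $Q_0$. All of them are contained in $3Q_0$. We have $H_0\le2^dh_0\le2^dI^\tau$ and
\[
H_{k+1}\le\tfrac12H_k+2\sum_P|E_P|\prod_ja_j(P)^\tau,
\]
where $P$ runs over generation $k+1$. Hence $\sum_kH_k\lesssim I^\tau$. By \eqref{eq:stop} and \eqref{eq:invariant},
\begin{equation}\label{eq:dyadicnorm}
\|f_j/v_j^y\|_{p_j}\lesssim I^{\tau/p_j}.
\end{equation}

For $P\in\mc D_k^y$ let $\pi P$ be the smallest stopping cube containing $P$. For $i\geq1$, the stopping cubes that lie $i$ generations below $\pi P$ cover at most $(n/\lambda)^{i-1}|P|$ of $P$. If $t_j<\infty$, then \eqref{eq:invariant} gives $\int_P(v_j^y)^{t_j}\le(1+2L)v_j(\pi P)^{t_j}|P|$. If $t_j=\infty$, it gives $v_j^y\le v_j(\pi P)$ on $P$. In both cases
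\begin{equation}\label{eq:dyadicweight}
\ip{v_j^y}_{t_j,P}\lesssim v_j(\pi P).
\end{equation}

\emph{Step 2: averaging.} Let $\E$ denote the mean over $y\in[0,1)^d$. By \eqref{eq:jump}, $\|\log(v_j^y/c_j)\|_1$ is bounded uniformly in $y$. So $v_j:=\exp\E\log v_j^y$ is a weight, and $\prod_jv_j=1$. By Jensen's inequality and Fubini's theorem, \eqref{eq:dyadicnorm} also holds for $v_j$. Taking the product over $j$ proves the second estimate.

Define $\phi^y_{j,k}:=\log v_j(\pi P)$ on $P\in\mc D^y_k$. Given a cube $R$, let $k\geq0$ be minimal with $2^{-k}\le\ell(R)$, and put $\Phi_j:=\E\phi^y_{j,k}$. Then $\sum_j\Phi_j=0$. The cubes of $\mc D^y_k$ that meet $R$ lie in $3R$. Thus \eqref{eq:dyadicweight} and Jensen's inequality give $\ip{v_je^{-\Phi_j}}_{t_j,R}\lesssim1$.

The function $\phi^y_{j,0}$ is constant. The difference $\phi^y_{j,i}-\phi^y_{j,i-1}$ is bounded by $B$ and is constant on the cubes of $\mc D_i^y$. Two points $x,x'\in R$ lie in different cubes of $\mc D^y_i$ with probability at most $d2^i\ell(R)$. Therefore
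\[
|\Phi_j(x)-\Phi_j(x')|\le\sum_{i=1}^k2Bd\,2^i\ell(R)\le8Bd.
\]
Fixing $x\in R$, we conclude that $\prod_j\ip{v_j}_{t_j,R}\lesssim\prod_je^{\Phi_j(x)}=1$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $(\vec p,q)\in\mc P$, let $(\vec\mu,\nu)$ be a bump and let $0<\rho<\min\{q,\nu\}$. Put $\frac1\gamma:=\frac1\rho-\frac1\nu$ and $\frac1\tau:=\frac1\rho+\alpha$, so that $0<\tau<\gamma$ by \eqref{eq:standing}. There is a $K\geq1$ such that
\[
\|g\,T\vec f\|_\rho\le K\,N_{\vec p,K}(T)\,\|M_{\vec\mu,\gamma}(\vec f,g)\|_{L^\tau(3Q)}
\]
for all $m$-sublinear $T$ and all bounded $f_1,\dots,f_m,g$ supported in a cube $Q$.
\end{lemma}

\begin{proof}
We may assume that none of the functions is zero. Apply Proposition~\ref{prop:weights} with $f_n:=g$, $\frac1{r_n}:=\frac1\rho-\frac1s$ and $\frac1{p_n}:=\frac1\rho-\frac1q$, and with $\kappa>1$ so small that $\kappa r_j\le\mu_j$ for $j\le m$ and $\kappa r_n\le\gamma$. The weights $w_j:=v_j^{-1}$ satisfy $w=v_n$ and $[\vec w]_{\vec p}\le K$. Now use $\|g\,T\vec f\|_\rho\le\|T\vec f\|_{L^q_w}\|g/v_n\|_{p_n}$.
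\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We write $N:=N_{\vec p,K}(T)$, where $K$ comes from Lemma~\ref{lem:pair} with the exponents chosen below. Put $a_Q:=\prod_j\ip{f_j}_{\mu_j,3Q}$, and fix a dyadic grid containing $Q_0$.

\emph{Step 1: the sparse collection.} We use a Whitney type selection, as in \cite{CCDO17}. Start with $Q_0\in\mc S$. A cube $Q\in\mc S$ with $a_Q=0$ has no children. Otherwise, consider the open set
\[
\Omega_Q:=\bigcup_{j=1}^m\big\{M_{\mu_j}(f_j\ind_{3Q})>\lambda\ip{f_j}_{\mu_j,3Q}\big\},
\]
where $\lambda=\lambda(d,\vec\mu)$ is so large that $|\Omega_Q|\le\frac12|Q|$. Let $\mc W_Q$ be the collection of maximal dyadic cubes $P$ with $9P\subseteq\Omega_Q$. These cubes partition $\Omega_Q$, and each is contained in $Q$ or disjoint from it. The children of $Q$ are those contained in $Q$. Adding them to $\mc S$ and iterating, we obtain a sparse collection.

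\emph{Step 2: the case $\alpha\geq0$.} Take $\rho,\gamma,\tau$ as in Lemma~\ref{lem:pair}. Fix $Q\in\mc S$ with $a_Q\neq0$, write $\vec h:=\vec f\ind_{3Q}$, and define
\[
\Psi_Q:=\ind_{Q\setminus\Omega_Q}|T\vec h|+\sum_{P\text{ child of }Q}\ind_P\,|T\vec h-T(\vec h\ind_{3P})|.
\]
If $a_Q=0$, put $\Psi_Q:=0$. In both cases $\ind_Q|T(\vec f\ind_{3Q})|\le\Psi_Q+\sum_P\ind_P|T(\vec f\ind_{3P})|$. Almost every point lies in finitely many cubes of $\mc S$, so iteration gives $|T\vec f|\le\sum_{Q\in\mc S}\Psi_Q$ a.e.\ on $Q_0$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\|\Psi_Q\|_\nu\lesssim Na_Q|Q|^{\alpha+\frac1\nu}.
\end{equation}

We begin with a local estimate. Let $|u_j|\le|h_j|$ and let $G\subseteq Q$ be measurable. Suppose that $\prod_j\ip{u_j}_{\mu_j,R}\lesssim a_Q$ for every cube $R$ that meets $G$. For bounded $g$ vanishing outside $G$ we then have $M_{\vec\mu,\gamma}(\vec u,g)\lesssim a_QM_\gamma g$. Lemma~\ref{lem:pair} on $3Q$ and \eqref{eq:kolm} give $\|g\,T\vec u\|_\rho\lesssim Na_Q|Q|^{1/\tau-1/\gamma}\|g\|_\gamma$. Taking the supremum over $g$, we obtain
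\begin{equation}\label{eq:local}
\|\ind_GT\vec u\|_\nu\lesssim Na_Q|Q|^{\alpha+\frac1\nu}.
\end{equation}
With $\vec u=\vec h$ and $G=Q\setminus\Omega_Q$, this handles the first term of $\Psi_Q$.

For the other terms, fix $i\le m$ and a finite set $\mc F$ of children of $Q$, and put
\[
F_P:=|T(h_1\ind_{3P},\dots,h_{i-1}\ind_{3P},h_i\ind_{(3P)^c},h_{i+1},\dots,h_m)|.
\]
By \eqref{eq:telescope} and monotone convergence, it is enough to bound $\|\sum_{P\in\mc F}\ind_PF_P\|_\nu$ by the right-hand side of \eqref{eq:goal}. The functions inside $T$ depend on $P$, and we remove this dependence by averaging.

Let $\delta(x)$ be the $\ell^\infty$-distance from $x$ to $\Omega_Q^c$. By maximality,
\begin{equation}\label{eq:whitney}
3\ell(P)\le\delta(x)\le11\ell(P),\qquad x\in3P,\quad P\in\mc W_Q.
\end{equation}
So if $P'\in\mc W_Q$ meets $3P$, then $\ell(P')/\ell(P)\in\{\frac12,1,2\}$. Bisect every cube of $\mc W_Q$ into $2^d$ dyadic \emph{cells}. Then each $3P$ is a union of at most $12^d$ cells. Let $\mc A$ be the finite algebra of subsets of $\R^d$ generated by the cells in $\bigcup_{P\in\mc F}3P$. For $\vec B\in\mc A^i$ put
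\[
\vec h_{\vec B}:=(h_1\ind_{B_1},\dots,h_i\ind_{B_i},h_{i+1},\dots,h_m),\qquad G_{\vec B}:=\bigcup\{P\in\mc F:3P\cap B_i=\varnothing\}.
\]
In $F_P$ we insert the identities
\[
\ind_{3P}=\ind_{B_j\cup3P}-\ind_{B_j\setminus3P}\quad(j<i),\qquad\ind_{(3P)^c}=\ind_{B_i\setminus3P}+\ind_{B_i^c\setminus3P}.
\]
This bounds $F_P$ by a sum of $2^i$ terms $|T\vec h_{\sigma(\vec B)}|$. Each of the maps $\sigma\colon\mc A^i\to\mc A^i$ is at most $2^{i12^d}$-to-one, and the $i$-th component of $\sigma(\vec B)$ is disjoint from $3P$. Let $\E$ denote the mean over $\vec B\in\mc A^i$. It follows that $F_P^\nu\lesssim\E\big(\ind_{G_{\vec B}}|T\vec h_{\vec B}|^\nu\big)$ on $P$, and hence
\[
\Big\|\sum_{P\in\mc F}\ind_PF_P\Big\|_\nu^\nu\lesssim\E\,\|\ind_{G_{\vec B}}T\vec h_{\vec B}\|_\nu^\nu.
\]

It remains to check that \eqref{eq:local} applies to $\vec h_{\vec B}$ and $G_{\vec B}$. Let $R$ meet a cube $P\in\mc F$ with $3P\cap B_i=\varnothing$. If $R\subseteq3P$, then the $i$-th average over $R$ vanishes. Otherwise $\ell(R)\geq\ell(P)$, so $25R$ meets $\Omega_Q^c$ by \eqref{eq:whitney}. Then $\ip{h_j}_{\mu_j,R}\lesssim\ip{f_j}_{\mu_j,3Q}$ for all $j$. This proves \eqref{eq:goal}.

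\emph{Step 3: the case $\alpha<0$.} Fix $\hat\nu\in(\nu,s)$ and take $\rho,\gamma,\tau$ as in Lemma~\ref{lem:pair} for the bump $(\vec\mu,\hat\nu)$. Now $\rho<\tau<\gamma$. If $P\subseteq Q_0$ is dyadic and $Q$ is the smallest member of $\mc S$ containing $P$, then $a_P\lesssim a_Q$. Indeed, either $a_Q=a_P=0$, or $9P\not\subseteq\Omega_Q$.

Let $g$ be bounded and supported in $Q_0$, and let $R$ be a cube meeting $Q_0$. There is a dyadic $P\subseteq Q_0$ with
\begin{equation}\label{eq:dyadicreduction}
R\cap3Q_0\subseteq3P,\qquad\ip{g}_{\gamma,R}\prod_j\ip{f_j}_{\mu_j,R}\lesssim a_P\ip{g}_{\gamma,P}.
\end{equation}
If $\ell(R)\geq\ell(Q_0)$, take $P=Q_0$. Otherwise, consider the at most $2^d$ dyadic cubes $P\subseteq Q_0$ with $\ell(R)\le\ell(P)<2\ell(R)$ that meet $R$, and take one that maximizes $\ip{g}_{\gamma,P}$. Consequently, $M_{\vec\mu,\gamma}(\vec f,g)\lesssim\sup_{Q\in\mc S}a_Q\ind_{3Q}M_\gamma(g\ind_Q)$ on $3Q_0$.

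We apply Lemma~\ref{lem:pair} and \eqref{eq:kolm} with $g=|h|^{1/\rho}$, where $h\in L^\infty(Q_0)$. This gives
\[
\Big|\int_{Q_0}|T\vec f|^\rho h\Big|\lesssim N^\rho\,\big\|\big(a_Q^\rho|Q|^{\rho/\tau}\ip{h}_{\gamma/\rho,Q}\big)_{Q\in\mc S}\big\|_{\ell^{\tau/\rho}}<\infty.
\]
The last norm is the norm of $(a_Q^\rho|Q|^{\rho/\tau}h\ind_Q)_Q$ in the $\ell^{\tau/\rho}$-sum of the spaces $L^{\gamma/\rho}(Q,\frac{dx}{|Q|})$. We have $(\gamma/\rho)'=\hat\nu/\rho$, $(\tau/\rho)'=\beta/\rho$ and $\rho/\tau-1=\alpha\rho$. By the Hahn--Banach theorem there are therefore functions $\chi_Q\geq0$, vanishing outside $Q$, such that
\[
|T\vec f|^\rho\le\sum_{Q\in\mc S}\big(a_Q|Q|^\alpha\chi_Q\big)^\rho\text{ a.e.\ on }Q_0,\qquad\big\|(\ip{\chi_Q}_{\hat\nu,Q})_Q\big\|_{\ell^\beta}\lesssim N.
\]

Finally, let $d_Q(x)$ be the number of $P\in\mc S$ with $x\in P\subseteq Q$. For a.e.\ $x$, the numbers $d_Q(x)$ with $x\in Q\in\mc S$ are distinct positive integers, so $\sum_{Q\ni x}d_Q(x)^{-2}\le2$. Hence $|T\vec f|\lesssim\sup_Qa_Q|Q|^\alpha\chi_Qd_Q^{2/\rho}$ on $Q_0$. Since $|\{d_Q>l\}|\le2^{-l}|Q|$, H\"older's inequality gives $\ip{\chi_Qd_Q^{2/\rho}}_{\nu,Q}\lesssim\ip{\chi_Q}_{\hat\nu,Q}$. So the functions $|Q|^\alpha\chi_Qd_Q^{2/\rho}$ satisfy \eqref{eq:atoms} up to a factor $CN$, which completes the proof.
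\end{proof}

\section{Compact extrapolation}\label{sec:compact}
We now prove the sufficiency part of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:suff}
Let $\vec X$ and $Y$ satisfy Theorem~\textup{\ref{thm:B}(iii)}, and let $T$ be an $m$-sublinear operator satisfying \textup{(B)}. For every $\vec f\in\vec X$ the limit
\begin{equation}\label{eq:extension}
T\vec f:=\lim_{i\to\infty}T\vec f^{\,i},\qquad f^i_j\in L^\infty_c,\quad|f_j^i|\le|f_j|,\quad f^i_j\to f_j\text{ a.e.},
\end{equation}
exists in $L^0$ and does not depend on the sequence. This extension is bounded from all of $\vec X$ to $Y$. If $T$ satisfies \textup{(C)}, then the extension is compact.
\end{theorem}

If $T$ is already given as a bounded $m$-sublinear operator on some $L^{\vec p}_{\vec w}$ with finite exponents, then \eqref{eq:extension} agrees with it there, by dominated convergence.

As in Krasnosel'ski\u{\i}'s classical approach \cite{Kr60}, we split compactness into uniform absolute continuity and compactness in measure. The first part rests on the following substitute for interpolation with change of measure. It is proved with random signs, so it does not require linearity.

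\begin{lemma}\label{lem:small}
Let $T$ be an $m$-sublinear operator satisfying \textup{(B)} and \textup{(C)}, and let the sets $E_i$ decrease to a null set. Then $N_{\vec p,K}(\ind_{E_i}T)\to0$ for all $(\vec p,q)\in\mc P^\circ$ and $K\ge1$.
\end{lemma}

\begin{proof}
Let $\vec p^{\,0},q^0,\vec w^0$ be as in (C). Choose $(\vec p^{\,1},q^1)\in\mc P^\circ$ with $q^1>q$, and put $\vec w^1:=(1,\dots,1)$. Write $S:=\ind_{E_i}T$, and let $\Lambda_0$ and $\Lambda_1$ be the norms of $S$ for these two choices of exponents and weights. Since $q^0<\infty$, compactness gives $\Lambda_0\to0$ as $i\to\infty$. By Corollary~\ref{cor:bounded}, $T$ satisfies (B) at every point of $\mc P^\circ$. In particular $\Lambda_1\lesssim1$. The constants below do not depend on $i$, $\vec w$ or $\vec f$.

Let $[\vec w]_{\vec p}\le K$ and $\vec f\in(L^\infty_c)^m$ with $\|f_jw_j\|_{p_j}=1$. The function $H:=M_{1/2}(\sum_j|f_jw_j|^{p_j})$ satisfies $|f_j|w_j\le H^{1/p_j}$ and $\|H\|_1\lesssim1$. Moreover, $\|\log H\|_{\BMO}\lesssim1$ by the Coifman--Rochberg theorem \cite{CR80}. Let $J:=2m+1$ and
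\[
\phi:=(\log w_1,\dots,\log w_m,\log w_1^0,\dots,\log w_m^0,\log H)\colon\R^d\to\R^J.
\]
By Lemma~\ref{lem:weights}(a), the components of $\phi$ are bounded in $\BMO$. For $b\in\Z^J$ and $k=(k_1,\dots,k_m)\in(\Z^J)^m$ define
\[
\Gamma_b:=\{\phi\in b+[0,1)^J\},\qquad D_k:=\sum_{b\in\Z^J}\ind_{\Gamma_b}\big|S(f_1\ind_{\Gamma_{b+k_1}},\dots,f_m\ind_{\Gamma_{b+k_m}})\big|.
\]
If $G$ is a finite union of sets $\Gamma_b$, then $|S(\vec f\ind_G)|\le\sum_kD_k$. As $G\uparrow\R^d$ we have $S(\vec f\ind_G)\to S\vec f$ in $L^q_w$ by \eqref{eq:telescope}. Hence $|S\vec f|\le\sum_kD_k$.

Suppose that $S\colon L^{\vec a}_{\vec u}\to L^c_u$ has norm $\Lambda$ for some weights and some exponents with $c<\infty$, and let $\xi_1,\dots,\xi_m$ lie in a fixed bounded subset of $\R^J$. We claim that
\begin{equation}\label{eq:diagonal}
\big\|e^{\sum_j\xi_j\cdot\phi}D_k\big\|_{L^c_u}\lesssim\Lambda\,e^{-\sum_j\xi_j\cdot k_j}\prod_{j=1}^m\|e^{\xi_j\cdot\phi}f_j\|_{L^{a_j}_{u_j}}.
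\end{equation}
Let $b$ range over a finite set, take independent random signs $\varepsilon_{j,b}$, and put
\[
f_j^\varepsilon:=\sum_b\varepsilon_{j,b}\,e^{\xi_j\cdot b}f_j\ind_{\Gamma_{b+k_j}},\qquad\text{so that}\qquad|f_j^\varepsilon|\lesssim e^{-\xi_j\cdot k_j}e^{\xi_j\cdot\phi}|f_j|.
\]
In each variable we have $2|Sg|\le|S(g+h)|+|S(-g+h)|$. Fix $b$ and all signs except $\varepsilon_{1,b},\dots,\varepsilon_{m,b}$. On $\Gamma_b$, the function $e^{\sum_j\xi_j\cdot b}D_k$ is then at most the maximum of $|S\vec f^\varepsilon|$ over these $m$ signs. Thus $(e^{\sum_j\xi_j\cdot\phi}D_k)^c\lesssim\E|S\vec f^\varepsilon|^c$ on $\Gamma_b$. Integrating against $u^c$, summing over $b$ and enlarging the finite set proves \eqref{eq:diagonal}.

We use \eqref{eq:diagonal} in two ways. Let $|k|$ denote the $\ell^1$-norm. First take $\xi_j:=\eta\operatorname{sgn}k_j$, componentwise, and $u_j:=w_je^{-\xi_j\cdot\phi}$, with exponents $(\vec p,q)$. If $\eta>0$ is small, then $[\vec u]_{\vec p}\lesssim1$ by Lemma~\ref{lem:weights}(c). We obtain
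\[
\|D_k\|_{L^q_w}\lesssim e^{-\eta|k|}.
\]

Next, for $\iota\in\{0,1\}$, use the exponents $(\vec p^{\,\iota},q^\iota)$ and the weights $\vec w^\iota$, and choose $\xi_j$ such that
\[
e^{\xi_j\cdot\phi}=(w_j/w_j^\iota)\,H^{1/p_j^\iota-1/p_j}.
\]
Then $e^{\xi_j\cdot\phi}|f_j|w_j^\iota\le H^{1/p_j^\iota}$. Since $\sum_j(1/p_j^\iota-1/p_j)=1/q^\iota-1/q$, we get
\[
\|D_kwH^{-1/q}\|_{L^{q^\iota}(H\,dx)}\lesssim\Lambda_\iota e^{C|k|}.
\]
Choose $\theta\in(0,1)$ with $\frac\theta{q^0}+\frac{1-\theta}{q^1}\le\frac1q$. H\"older's inequality for the finite measure $H\,dx$ gives $\|D_k\|_{L^q_w}\lesssim\Lambda_0^\theta e^{C|k|}$.

With $\sigma:=\min\{1,q\}$, we have shown that
\[
N_{\vec p,K}(S)^\sigma\lesssim\sum_k\min\big\{e^{-\eta|k|},\Lambda_0^\theta e^{C|k|}\big\}^\sigma.
\]
This tends to zero with $\Lambda_0$, by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:measure}
Under the assumptions of Theorem~\ref{thm:suff}, the limit \eqref{eq:extension} exists in $L^0$. If $T$ satisfies \textup{(C)}, then $T(\mc B_{\vec X})$ is relatively compact in $L^0$.
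\end{lemma}

\begin{proof}
Let $(\vec\mu,\nu)$ be the bump in (iii), and choose $r_j<\hat\mu_j<\mu_j$ and $\nu<\hat\nu<s$. Let $Q_l:=[-2^l,2^l)^d$ for $l\ge0$. We test (iii) on $\mc S=\{Q_l\}$, with $\psi_{Q_l}=|Q_l|^{\alpha+1/\nu}|Q_0|^{-1/\nu}\ind_{Q_0}$. Together with monotone convergence, this gives
\begin{equation}\label{eq:growth}
\prod_j\ip{f_j}_{\mu_j,Q_l}\lesssim|Q_l|^{-\alpha-\frac1\nu}\prod_j\|f_j\|_{X_j},\qquad\vec f\in\vec X.
\end{equation}

We claim that
\begin{equation}\label{eq:tail}
\|T\vec f-T(\vec f\ind_{Q_l})\|_{L^{\hat\nu}(Q_k)}\lesssim|Q_l|^{\frac1{\hat\nu}-\frac1\nu},\qquad\vec f\in\mc B_{\vec X},\quad l\ge k+2.
\end{equation}
By \eqref{eq:telescope} it suffices to estimate $T\vec h$, where $|h_j|\le|f_j|$ and one of the $h_j$ vanishes on $Q_l$. Apply Theorem~\ref{thm:sparse} with the bump $(\hat\mu_1,\dots,\hat\mu_m,\hat\nu)$ on a large cube. A cube $Q$ contributes on $Q_k$ only if it meets $Q_k$ and $3Q\not\subseteq Q_l$. This forces $\ell(Q)\geq2^{l-2}$, so at most $3^d$ cubes of each size contribute. For each of them, $3Q$ lies in a cube $Q_{l'}$ of comparable size, and $\|\psi_Q\|_{\hat\nu}\le|Q|^{\alpha+1/\hat\nu}$. By \eqref{eq:growth}, its term has $L^{\hat\nu}$-quasi-norm at most $C|Q|^{1/\hat\nu-1/\nu}$. Summing a geometric series proves \eqref{eq:tail}.

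Next, use Lemma~\ref{lem:pair} with $g=\ind_{Q_l}$ and with $\rho$ so small that $m\tau<\min_j\hat\mu_j$. By H\"older's inequality and \eqref{eq:kolm},
\begin{equation}\label{eq:loccont}
\|T\vec h\|_{L^\rho(Q_l)}\le C_l\prod_j\|h_j\|_{\hat\mu_j}
\end{equation}
for bounded $h_j$ supported in $Q_l$.

In \eqref{eq:extension} we may assume that $\|f_j\|_{X_j}=1$ for all $j$. Then $f_j\in L^{\mu_j}_{\mathrm{loc}}$ by \eqref{eq:growth}. By \eqref{eq:telescope} and \eqref{eq:loccont}, the sequence $T(\vec f^{\,i}\ind_{Q_l})$ is Cauchy in $L^\rho(Q_l)$ for each $l$. By \eqref{eq:tail}, the sequence $T\vec f^{\,i}$ is then Cauchy in measure on each $Q_k$. This proves the first assertion.

Now let $\vec p,q,\vec w$ be as in (C). We must show that $T(\mc B_{\vec X})$ is totally bounded in measure on each $Q_k$. By \eqref{eq:tail}, it suffices to show this for the functions $T(\vec f\ind_{Q_l})$ with $l\ge k+2$ fixed. By \eqref{eq:growth} and homogeneity, each of them equals $T\vec h$ for some bounded $h_j$ supported in $Q_l$ with $\|h_j\|_{\mu_j}\le C_l$.

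Put $h_j^L:=h_j\ind_{\{|h_j|w_j\le L\}}$. As $L\to\infty$, the measure of $\{|h_j|w_j>L\}$ tends to zero uniformly in $\vec h$. Hence so does $\|h_j-h_j^L\|_{\hat\mu_j}$, by H\"older's inequality. By \eqref{eq:telescope} and \eqref{eq:loccont}, $T\vec h^L\to T\vec h$ in $L^\rho(Q_l)$ uniformly in $\vec h$. For fixed $L$, the tuples $\vec h^L$ form a bounded set in $L^{\vec p}_{\vec w}$. Their images are therefore relatively compact in $L^q_w$, and hence in $L^0$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
The limit exists by Lemma~\ref{lem:measure}, and interlacing two sequences shows that it is independent of the sequence. The extension is bounded by Corollary~\ref{cor:bounded} and the Fatou property.

Assume (C) and let $(F_i)$ be a sequence in $T(\mc B_{\vec X})$. By Lemma~\ref{lem:measure} we may pass to a subsequence that converges a.e. Fix $\varepsilon>0$ and an a.e.\ positive $u\in Y$ with $\|u\|_Y=1$. The sets
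\[
E_k:=\Big\{\sup_{i,l\geq k}|F_i-F_l|>\varepsilon u\Big\}
\]
decrease to a null set. Fix $(\vec p,q)\in\mc P^\circ$. For $i,l\ge k$, Corollary~\ref{cor:bounded} gives
\[
\|F_i-F_l\|_Y\lesssim\varepsilon+\|\ind_{E_k}T\|_{\vec X\to Y}\lesssim\varepsilon+N_{\vec p,K}(\ind_{E_k}T).
\]
The last term tends to zero by Lemma~\ref{lem:small}, so the subsequence is Cauchy in $Y$. Thus the closure of $T(\mc B_{\vec X})$ in $Y$ is compact. It is then also closed in $L^0$. By \eqref{eq:extension} it contains $T\vec f$ for all $\vec f\in\vec X$ with $\|f_j\|_{X_j}\le1$.
\end{proof}

\section{Necessity of the sparse condition}\label{sec:nec}
Since compact operators are bounded, the following result shows that each of (i) and (ii) implies (iii). This completes the proof of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:nec}
Let $r_1,\dots,r_m\geq1$ and $(\vec p,q)\in\mc P^\circ$, and suppose that Theorem~\textup{\ref{thm:B}(iii)} fails. Then there is a positive $m$-linear operator that satisfies \textup{(B)} and \textup{(C)} at $(\vec p,q)$ and is not bounded from $\vec X$ to $Y$.
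\end{theorem}

\begin{proof}
Take bumps $(\vec\mu^{\,i},\nu^i)$ converging to $(\vec r,s)$. For each $i\geq1$ there are a sparse operator $A_i$ of type $(\vec\mu^{\,i},\nu^i)$ and a nonnegative $\vec f^{\,i}\in\mc B_{\vec X}$ with $\|A_i\vec f^{\,i}\|_Y>4^i$. By the Fatou property, we may assume that the collection $\mc S_i$ of $A_i$ is finite and that its functions $\psi^i_Q$ are bounded. We discard the cubes for which one of the averages of $\vec f^{\,i}$ vanishes. Define
\[
T_i\vec h:=\sum_{Q\in\mc S_i}\psi^i_Q\prod_{j=1}^m\frac1{|3Q|}\int_{3Q}h_j\,\Big(\frac{f_j^i}{\ip{f^i_j}_{\mu^i_j,3Q}}\Big)^{\mu^i_j-1}.
\]
This is a positive $m$-linear operator with values in a finite-dimensional space. We have $T_i\vec f^{\,i}=A_i\vec f^{\,i}$, and $|T_i\vec h|\le A_i\vec h$ by H\"older's inequality.

Fix $K$. By Lemma~\ref{lem:model}, $N_{\vec p,K}(T_i)$ is bounded uniformly for all large $i$. For every $i$ there is also a cube $R_i$ with $|T_i\vec h|\le C_i\ind_{R_i}\prod_j\ip{h_j}_{1,3R_i}$. Since $r_j\geq1$, this shows that $T_i$ is dominated by a multiple of a sparse operator of any given type, so $N_{\vec p,K}(T_i)<\infty$. Hence $\sup_iN_{\vec p,K}(T_i)<\infty$ for every $K$.

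It follows that $T:=\sum_i2^{-i}T_i$ is well defined on $(L^\infty_c)^m$ and satisfies (B). The series converges in the operator quasi-norm of the unweighted spaces, so $T$ satisfies (C) with $\vec w=(1,\dots,1)$. By positivity, $\|T\vec f^{\,i}\|_Y\geq2^{-i}\|A_i\vec f^{\,i}\|_Y>2^i$ for all $i$.
\end{proof}

\section{Applications}\label{sec:appl}
We first specialize to linear operators between Banach function spaces.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $m=r_1=1$ and $s=\infty$. By Theorems~\ref{thm:suff} and~\ref{thm:nec}, (i) is equivalent to Theorem~\ref{thm:B}(iii). There we may restrict to bumps of the form $(\kappa,\kappa')$. By duality, the condition says that
\begin{equation}\label{eq:form}
\sum_{Q\in\mc S}\omega_Q|Q|\lesssim\|f\|_X\|g\|_{Y'},\qquad\omega_Q:=|Q|^\alpha\ip{f}_{\kappa,3Q}\ip{g}_{\kappa,Q},
\end{equation}
uniformly over sparse $\mc S$. By sparseness, (ii) implies \eqref{eq:form}.

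For the converse, by monotone convergence it suffices to consider bounded $f,g$ supported in a cube $Q_0$, and cubes $R\subseteq Q_0$ in the supremum. As in \eqref{eq:dyadicreduction}, the supremum is then at most $C\sup_P\omega_P\ind_{3P}$, where $P$ ranges over the dyadic subcubes of $Q_0$. Starting from $Q_0$, let the children of $Q$ be the maximal dyadic $P\subseteq Q$ with $\ip{f}_{\kappa,3P}>\lambda\ip{f}_{\kappa,3Q}$ or $\ip{g}_{\kappa,P}>\lambda\ip{g}_{\kappa,Q}$. For large $\lambda$ the resulting collection $\mc S$ is sparse, and $\sup_P\omega_P\ind_{3P}\le\lambda^2\sum_{Q\in\mc S}\omega_Q\ind_{3Q}$. So \eqref{eq:form} implies (ii).

The operator $M^\alpha$ satisfies (B) by the theorem of Muckenhoupt and Wheeden \cite{MW74}. Hence (i) implies $M^\alpha\colon X\to Y$, by Theorem~\ref{thm:B} and the Fatou property. Conversely, assume this bound and let $M$ be bounded on $X$ and $Y'$. The Rubio de Francia algorithm gives $u\geq|f|$ and $v\geq|g|$ with $\|u\|_X\le2\|f\|_X$, $\|v\|_{Y'}\le2\|g\|_{Y'}$, $Mu\lesssim u$ and $Mv\lesssim v$. By the reverse H\"older inequality there is a $\kappa>1$, independent of $f$ and $g$, for which the supremum in (ii) is at most $Cv\,M^\alpha u$. Integrating gives (ii).
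\end{proof}

Next we answer the question in \cite[Remark 5.2]{LN24}. We use the notions of $r$-convexity and $s$-concavity, and the rescaled space $X_{r,s}=[[(X^r)']^{(s/r)'}]'$, as defined in \cite{LN24,Ni23}. Besides allowing quasi-Banach spaces, the corollary drops the additional $r_j^*$-convexity and $s_j^*$-concavity required in \cite[Theorem C]{LN24}.

\begin{corollary}\label{cor:LN}
Let $0<r_j<s_j\le\infty$ for $j\in\{1,2\}$, with $\frac1{r_1}-\frac1{r_2}=\frac1{s_1}-\frac1{s_2}=\alpha$. Let $X_j$ be an $r_j$-convex and $s_j$-concave quasi-Banach function space. Suppose that $Z:=(X_1)_{r_1,s_1}=(X_2)_{r_2,s_2}$ and that $M$ is bounded on $Z$ and $Z'$. Then every sublinear operator satisfying \textup{(B)} and \textup{(C)}, with $m=1$ and $s=s_2$, is compact from $X_1$ to $X_2$.
\end{corollary}

\begin{proof}
Fix $(p,q)\in\mc P^\circ$. By \cite[Theorem A]{Ni23} there are $C$ and $K$, depending only on the spaces and the exponents, with the following property. If an arbitrary map $S$ satisfies $\|Sf\|_{L^q_w}\le\varphi([w]_p)\|f\|_{L^p_w}$ for all $w$ with $[w]_p<\infty$ and all $f\in L^p_w$, where $\varphi$ is increasing, then $\|Sf\|_{X_2}\le C\varphi(K)\|f\|_{X_1}$ for all $f\in X_1$.

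Let $(\mu,\nu)$ be the bump that Lemma~\ref{lem:model} provides for this $K$. Let $A$ be a sparse operator of this type with finitely many bounded $\psi_Q$, and let $0\neq f\in L^\infty_c\cap X_1$. Put
\[
\varphi(k):=k+\sup_{[w]_p\le k}\|Af\|_{L^q_w}/\|f\|_{L^p_w},
\]
where the supremum is $0$ for $k<1$. This is finite by H\"older's inequality, because $Af$ is bounded by a multiple of $\ip{f}_{r_1,R}\ind_R$ for a large cube $R$. Moreover, $\varphi(K)$ is bounded independently of $A$ and $f$. Apply the quoted theorem to the map that sends $f$ to $Af$ and every other function to $0$. This gives $\|Af\|_{X_2}\lesssim\|f\|_{X_1}$. By the Fatou property, Theorem~\ref{thm:B}(iii) holds, and Theorem~\ref{thm:suff} applies.
\end{proof}

Finally, we consider the Morrey spaces defined by
\[
\|f\|_{\mc M^{p,u}}:=\sup_Q|Q|^{1/u}\ip{f}_{p,Q},\qquad0<p\le u<\infty.
\]
For $p<u$ they lie outside the scope of \cite{LN24}. Lappas \cite{La22} extrapolates compactness within the Morrey scale, starting from compactness on a Morrey space, and \cite{Ca26} covers the case $\alpha=0$. For $\alpha>0$ we reach the exponents of Adams' inequality for the Riesz potential \cite{Ad75}.

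\begin{corollary}\label{cor:morrey}
Let $\alpha\geq0$ and $r_j<p_j\le u_j<\infty$, and put $\frac1p:=\sum_j\frac1{p_j}$ and $\frac1u:=\sum_j\frac1{u_j}$. Suppose that
\[
\frac1v:=\frac1u-\alpha>\frac1s,\qquad0<\frac qv\le\frac pu.
\]
Then every $m$-sublinear operator satisfying \textup{(B)} is bounded from $\mc M^{p_1,u_1}\times\dots\times\mc M^{p_m,u_m}$ to $\mc M^{q,v}$. It is compact if it also satisfies \textup{(C)}.
\end{corollary}

\begin{proof}
We verify Theorem~\ref{thm:B}(iii), and we may assume $q=pv/u\le v$. Take a bump with $\mu_j<p_j$ and $\nu>v$, and a sparse operator $A=\sum_Qa_Q\psi_Q$ of this type, where $a_Q:=\prod_j\ip{f_j}_{\mu_j,3Q}$. Let $\|f_j\|_{\mc M^{p_j,u_j}}\le1$, so that $a_Q\le|Q|^{-1/u}$. Fix a cube $R$. We must show that $\ip{A\vec f}_{q,R}\lesssim|R|^{-1/v}$.

At most $2^d$ cubes $Q\in\mc S$ of each side length larger than $\ell(R)$ meet $R$. For these,
\[
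\ip{a_Q\psi_Q}_{q,R}\le a_Q\ip{\psi_Q}_{\nu,R}\le|Q|^{\frac1\nu-\frac1v}|R|^{-\frac1\nu},
\]
so together they contribute at most $C|R|^{-1/v}$.

The other cubes meeting $R$ satisfy $3Q\subseteq5R$. Since $\alpha\geq0$, for them we have
\[
|Q|^\alpha a_Q\le a_Q^{1-\alpha u}=a_Q^{u/v}\le\inf_Qh,\qquad h:=\prod_jM_{\mu_j}(f_j\ind_{5R})^{u/v}.
\]
Their sum is thus at most $\sum_Q(\inf_Qh)|Q|^{-\alpha}\psi_Q$. Apply Lemma~\ref{lem:model} with $m=1$, $\alpha=0$, $r_1=q/2$ and $w=1$. If $\nu$ was chosen close enough to $s$, it bounds the $L^q$-quasi-norm of this sum by $C\|h\|_q$. By H\"older's inequality and the maximal theorem,
\[
\|h\|_q\lesssim\prod_j\|f_j\ind_{5R}\|_{p_j}^{u/v}\lesssim|R|^{(\frac1p-\frac1u)\frac uv}=|R|^{\frac1q-\frac1v}.\qedhere
\]
\end{proof}

\end{document}
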